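\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\fk}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\AFlag}{\mathrm{Flag}^{\perp,F,V}}
\newcommand{\Adm}{\mathrm{Adm}(\mu)}
\newcommand{\Admn}{\mathrm{Adm}(\mu)^{(0)}}
\newcommand{\ES}{\mathbf{ES}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Iwahori level structures on abelian threefolds]{On the fibers of the Siegel moduli space with Iwahori level structure in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

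\begin{abstract}
We give a short proof of Hartwig's description of the Iwahori level structures on a superspecial abelian threefold. Similar arguments, which use no coordinates, yield the other fibers of $p$-rank $0$ and his table relating the Kottwitz--Rapoport and Ekedahl--Oort stratifications.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be any prime and let $\fk$ be an algebraic closure of $\fk_p$. We consider the morphism $\pi:\calA_I\to\calA_3$ which forgets the Iwahori level structure of a principally polarized abelian threefold over $\fk$. The target carries the Ekedahl--Oort (EO) stratification and the source carries the Kottwitz--Rapoport (KR) stratification. The EO strata of $p$-rank $0$ belong to the final sequences
\[
\psi_0=(0,0,0),\quad \psi_1=(0,0,1),\quad \psi_2=(0,1,1),\quad \psi_3=(0,1,2).
\]
The stratum $EO_{\psi_i}$ has dimension $i$, and $EO_{\psi_0}$ is the superspecial locus.

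In \cite{Hartwig} Hartwig studies the fiber of $\pi$ over a point $A$ of $EO_\psi$ by means of the variety $\AFlag_\psi$ of symplectic flags in the Dieudonn\'e module of $A[p]$ which are stable under $F$ and $V$. The aim of this note is to give simple proofs of the two theorems stated in his introduction.

\begin{thm}[Hartwig]\label{thmA}
For superspecial $A\in\calA_3(\fk)$ there is a universal homeomorphism $\pi^{-1}(A)\to\AFlag_{\psi_0}$. Let $C\subset\PR^2$ be the irreducible curve $X_1^pX_3+X_2^{p+1}+X_1X_3^p=0$. The decomposition of $\AFlag_{\psi_0}$ into irreducible components has the form
\[
Y\cup Z\cup\coprod_{P\in C(\fk_{p^2})}T_P,
\]
where
\begin{itemize}
\item $Y$ is the variety of full flags in a $3$-dimensional vector space,
\item $Z$ is a $\PR^1$-bundle over a $\PR^1$-bundle $Z_0$ over $C$,
\item every $T_P$ is the blowing-up of $\PR^2$ in a point.
\end{itemize}
\end{thm}

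The intersections of the components are given in Proposition \ref{ssp}.

\begin{thm}[Hartwig]\label{thmB}
If $x$ is an admissible element of $p$-rank $0$, then $\pi(\calA_{I,x})=\coprod_{\psi\in\ES(x)}EO_\psi$ with the following sets $\ES(x)$.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$x$&$\ES(x)$\\
\hline\hline
$\tau,\ s_1\tau,\ s_2\tau,\ s_{21}\tau,\ s_{12}\tau,\ s_{121}\tau$&$\psi_0$\\
$s_0\tau,\ s_3\tau$&$\psi_1$\\
$s_{30}\tau$&$\psi_0,\psi_1$\\
$s_{10}\tau,\ s_{20}\tau,\ s_{31}\tau,\ s_{32}\tau,\ s_{01}\tau,\ s_{23}\tau$&$\psi_2$\\
$s_{310}\tau,\ s_{320}\tau$&$\psi_0,\psi_2$\\
$s_{3120}\tau$&$\psi_0,\psi_1,\psi_2$\\
$s_{120}\tau,\ s_{312}\tau,\ s_{201}\tau,\ s_{231}\tau$&$\psi_1,\psi_2$\\
$s_{010}\tau,\ s_{301}\tau,\ s_{230}\tau,\ s_{323}\tau$&$\psi_3$\\
$s_{2301}\tau$&$\psi_0,\psi_1,\psi_3$\\
$s_{3010}\tau,\ s_{3230}\tau$&$\psi_2,\psi_3$\\
\hline
\end{tabular}
\end{center}
\end{thm}

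Hartwig represents a flag $(W_i)_i$ by a matrix and solves the stability conditions column by column. He then identifies the components in affine charts and finds the KR types by constructing adapted bases.

For Theorem \ref{thmA} we begin in the middle of the flag instead. If $W_3\neq\ker F$, then $W_3\cap\ker F$ is a plane, and the only case distinction is whether this plane is $W_2$. The components then appear as incidence varieties whose structure is visible from their definition. This proof is contained in Section \ref{secproofssp}.

For Theorem \ref{thmB} we use that $(W_1,W_2)$ either determines $W_3$ or leaves it entirely free. In the second case the KR type of the extension depends only on the position of $W_3$ relative to two points on a projective line. No basis has to be constructed, and the other three fibers of $p$-rank $0$ are obtained on the way (Corollary \ref{others}).

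Several ideas are borrowed from earlier work. The curve $C$, as the locus $\pair{x}{Fx}=0$, and a $\PR^1$-bundle over it are familiar from the study of supersingular threefolds by Li and Oort \cite{LiOort} and by Richartz \cite{Richartz}. Their relation to $Z$ is pointed out in \cite[Remark 9.1]{Hartwig}. Flags with $W_3$ fixed were studied by Ekedahl and van der Geer \cite{EvdG}, who raised the question answered by Theorem \ref{thmB}; see also \cite{GH}. Extending a stable flag inside $W_i^\perp/W_i$ is the method of Yu \cite[Proposition 5.2]{Yu2}. The projective line with two marked points is an elementary instance of the reduction method of Deligne and Lusztig \cite{DL}. A systematic form of this method, partial conjugation in the affine Weyl group, is used by He and Rapoport \cite[Section 6]{HR} to describe the images of KR strata in general. It offers a recursive route to Theorem \ref{thmB}, which we do not need.

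No result proved in \cite{Hartwig} is used. The foundations that we quote are also the starting point there. They are stated in Sections \ref{secnot}, \ref{secdieu} and \ref{relpos}.

\section{Notation}\label{secnot}

\subsection{Moduli spaces}
We keep the notation of \cite{Hartwig} and suppress an auxiliary level structure prime to $p$. A point of $\calA_I$ is a chain $A_0\to A_1\to A_2\to A_3$ of isogenies of degree $p$ between abelian threefolds, with principal polarizations $\lambda_0,\lambda_3$ of $A_0,A_3$ such that $\lambda_3$ pulls back to $p\lambda_0$. Its image under $\pi$ is $(A_0,\lambda_0)$. Fibers and closed subsets carry the reduced structure and are described by their $\fk$-valued points.

\subsection{Group theoretic notation}\label{group}
The KR strata $\calA_{I,x}$ are indexed by the admissible subset $\Adm$ of the extended affine Weyl group of $\mathrm{GSp}_6$. We write $s_0,\dots,s_3$ for the simple reflections, $s_{i\dots j}$ for $s_i\cdots s_j$, and $\tau$ for the admissible element of length $0$. The finite part of an element is a permutation $\omega\in S_6$ with $\omega(7-i)=7-\omega(i)$. It is computed by the homomorphism
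\[
s_0\mapsto(16),\quad s_1\mapsto(12)(56),\quad s_2\mapsto(23)(45),\quad s_3\mapsto(34),\quad \tau\mapsto(14)(25)(36).
\]
The $p$-rank is constant on each KR stratum. The set $\Admn$ of admissible elements of $p$-rank $0$ consists of the $29$ elements named in Theorem \ref{thmB}, see \cite{Yu}. Each of them is determined by its finite part \cite[Lemma 8.1]{GY}.

\section{Dieudonn\'e modules}\label{secdieu}

\subsection{The Dieudonn\'e module of $A[p]$}
Throughout, $A\in\calA_3(\fk)$ has $p$-rank $0$. The Dieudonn\'e module $\D$ of $A[p]$, which we identify with $H^1_{DR}(A)$ by \cite{Oda}, is a symplectic $\fk$-vector space of dimension $6$. It carries a nilpotent $p$-linear map $F$ and a nilpotent $p^{-1}$-linear map $V$ with
\[
L:=\ker F=\im V,\qquad M:=\ker V=\im F,\qquad \pair{Fx}{y}=\pair{x}{Vy}^p.
\]
It follows that $L$ and $M$ are Lagrangian and that, for subspaces $U,U'\subset\D$,
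\begin{equation}\label{adj}
FU\subset U'\iff V(U'^\perp)\subset U^\perp.
\end{equation}
This rule is symmetric in $F$ and $V$. We call $U$ \emph{stable} if $FU,VU\subset U$. In that case $U^\perp$ is stable as well. Put
\[
K=L\cap M,\qquad a=\dim K,\qquad f=\im F^2,\qquad v=\im V^2.
\]
Since $K^\perp=L+M$, we have
\begin{equation}\label{fv}
f=F(K^\perp),\quad v=V(K^\perp),\quad \ker F^2=v^\perp,\quad \ker V^2=f^\perp.
\end{equation}
The subspaces $f=FM\subset M$ and $v=VL\subset L$ are stable of dimension $3-a$. By nilpotence they meet $K$ nontrivially unless they are zero. So they are lines in $K$ if $a=2$, and planes with $f\cap v=K$ if $a=1$.

\subsection{The EO stratification}
By Oort \cite[Sections 5 and 9]{Oort}, the final sequence $\psi$ of $A$ satisfies $\psi(\dim U)=\dim FU$ for every $U$ obtained from $\D$ by applying $F$ and $\perp$ repeatedly, and it determines $(\D,F,V,\pair{\cdot}{\cdot})$ up to isomorphism. For $\psi=\psi_0$ there is a symplectic basis $e_1,\dots,e_6$ with
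\begin{equation}\label{normal}
\pair{e_i}{e_{3+j}}=\delta_{ij},\quad Fe_i=-Ve_i=e_{7-i},\quad Fe_{3+i}=Ve_{3+i}=0\qquad(1\le i,j\le3).
\end{equation}
For the other strata we only need the following criterion.

\begin{lem}\label{EO}
We have $\psi=\psi_0$ if $a=3$ and $\psi=\psi_3$ if $a=1$. If $a=2$, then $\psi=\psi_1$ for $f=v$ and $\psi=\psi_2$ for $f\ne v$.
\end{lem}

\begin{proof}
We have $\psi(3)=\dim FM=3-a$. If $a=2$, the hyperplane $f^\perp$ contains $L$, so $F(f^\perp)$ is a plane and $\psi(2)=\dim F^2(f^\perp)$. By \eqref{fv} this vanishes exactly when $f=v$.
\end{proof}

\subsection{The maps $\iota_A$}\label{iota}
A \emph{symplectic flag} is a full flag $(W_i)_{i=0}^6$ in $\D$ with $W_{6-i}=W_i^\perp$. Let $\AFlag_\psi$ be the variety of symplectic flags for which $W_1,W_2,W_3$, and hence all $W_i$, are stable. By nilpotence such a flag satisfies
\begin{equation}\label{down}
FW_i,\ VW_i\subset W_{i-1}.
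\end{equation}

To a chain with $A_0=A$ attach the symplectic flag in which $W_{6-i}$ is the image of $H^1_{DR}(A_i)$ in $\D$, $0\le i\le3$. G\"ortz and Yu show that this defines a finite, universally injective morphism $\iota_A$ from $\pi^{-1}(A)$ to the flag variety of $\D$ \cite[Lemma 4.3]{GY}. Via $A_i=A/H_i$, the points of $\pi^{-1}(A)$ are the chains $H_1\subset H_2\subset H_3\subset A[p]$ of subgroup schemes of orders $p,p^2,p^3$ with $H_3$ isotropic. Under Dieudonn\'e theory these correspond to the stable symplectic flags. Thus $\iota_A$ maps onto $\AFlag_\psi$, and $\iota_A:\pi^{-1}(A)\to\AFlag_\psi$ is a universal homeomorphism.

\section{The variety $\AFlag_{\psi_0}$}\label{secssp}

Let $A$ be superspecial, so that $L=M=\langle e_4,e_5,e_6\rangle$. We identify $\PR^2$ with the variety of planes $P\subset L$ by sending $(x_1:x_2:x_3)$ to $P=L\cap x^\perp$, where $x=x_1e_1+x_2e_2+x_3e_3$. Then $P^\perp=L+\fk x$, so $F(P^\perp)$ and $V(P^\perp)$ are the lines spanned by
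\[
Fx=x_1^pe_6+x_2^pe_5+x_3^pe_4\quad\text{and}\quad -Vx=x_1^{1/p}e_6+x_2^{1/p}e_5+x_3^{1/p}e_4.
\]
As $-\pair{x}{Vx}^p=\pair{x}{Fx}=x_1^px_3+x_2^{p+1}+x_1x_3^p$, we obtain
\begin{gather}
F(P^\perp)\subset P\iff V(P^\perp)\subset P\iff P\in C,\label{curve}\\
F(P^\perp)=V(P^\perp)\iff P\in\PR^2(\fk_{p^2}).\label{rat}
\end{gather}
The partial derivatives of the equation of $C$ are $X_3^p,X_2^p,X_1^p$. So the plane curve $C$ is smooth, and hence irreducible.

We define closed subvarieties of the variety of symplectic flags by
\begin{align*}
Y&=\{W_3=L\},\\
Z&=\{W_2\in C\},\\
T_P&=\{W_1=F(P^\perp),\ P\subset W_3\}\qquad\text{for }P\in C(\fk_{p^2}),
\end{align*}
and we let $Z_0$ be the variety of partial flags $W_1\subset W_2$ with $W_2\in C$.

\begin{prop}\label{ssp}
\begin{enumerate}
\item $\AFlag_{\psi_0}$ is the union of $Y$, $Z$ and the $T_P$.
\item These varieties have the structure stated in Theorem \ref{thmA}.
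\item The $T_P$ are pairwise disjoint and $Y\cap Z\simeq Z_0$. On $T_P$, the intersection with $Z$ is the exceptional curve, and the intersection with $Y$ is the strict transform of a line through the center. In particular $Y\cap Z\cap T_P$ is a point.
\end{enumerate}
\end{prop}

By (2) the varieties are irreducible, and by (3) none of them contains another. So the proposition and Section \ref{iota} give Theorem \ref{thmA}.

\begin{remark}
The theorem also holds for the scheme-theoretic fiber. Indeed $\AFlag_{\psi_0}$ is defined over $\fk_p$ by \eqref{normal}, so it suffices to compose $\iota_A$ with a high power of the Frobenius of the flag variety.
\end{remark}

\section{Proof of the results of Section \ref{secssp}}\label{secproofssp}

(1) Subspaces of $L$ are killed by $F$ and $V$, so the flags in $Y$ are stable. On $Z$ both maps kill $W_2$ and send $W_3\subset W_2^\perp$ into $W_2$, by \eqref{curve}. On $T_P$ they send $W_3\subset P^\perp$ into $W_1$, by \eqref{rat}. So these flags are stable too.

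Conversely, take a stable flag with $W_3\ne L$ and put $P=W_3\cap L$. The map $F$ embeds $W_3/P$ into $P$, so $P$ is a plane. From $P^\perp=W_3+L$ we get $F(P^\perp)=FW_3\subset P$, that is, $P\in C$. If $W_2=P$, the flag lies in $Z$. Otherwise $W_3=W_2+P$ and $P^\perp=W_2+L$. By \eqref{down} the lines $F(P^\perp)=FW_2$ and $V(P^\perp)=VW_2$ are then both equal to $W_1$. Hence $P\in C(\fk_{p^2})$ by \eqref{rat}, and the flag lies in $T_P$.

\medskip
(2) The variety $Y$ is the flag variety of $L$. Let $\mathcal P$ be the tautological bundle of rank $2$ on $C$. Once $W_2\in C$ is given, $W_1$ is any line in $W_2$ and $W_3/W_2$ is any line in $W_2^\perp/W_2$. Thus
\[
Z_0=\PR(\mathcal P),\qquad Z=Z_0\times_C\PR(\mathcal P^\perp/\mathcal P).
\]
On $T_P$ the space $W_1$ is fixed. A flag in $T_P$ consists of a point $W_2/W_1$ of the projective plane $\PR(P^\perp/W_1)$ and a line $W_3/W_1$ passing through this point and through the fixed point $P/W_1$. This is the usual incidence description of the blowing-up in $P/W_1$. The exceptional curve is given by $W_2=P$.

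\medskip
(3) Since $F$ is injective on $\D/L$, the line $F(P^\perp)$ determines $P$. So the $T_P$ are disjoint. The condition $W_3=L$ defines a section of $Z\to Z_0$, and on $T_P$ it defines the strict transform of the line $L/W_1$.

The exceptional curve of $T_P$ lies in $Z$. Conversely, consider a flag in $Z\cap T_P$. We have $V(P^\perp)=W_1\subset W_2$, so $F(W_2^\perp)\subset P$ by \eqref{adj}. We also have $F(W_2^\perp)\subset W_2$. If $W_2\ne P$, this gives $F(W_2^\perp)=P\cap W_2=W_1=F(P^\perp)$, contradicting the injectivity just noted. Hence $W_2=P$. \qed

\section{The other varieties $\AFlag_\psi$ over the $p$-rank $0$ locus}\label{secpairs}

\subsection{Free and rigid pairs}
Let $A$ again be arbitrary of $p$-rank $0$. By a \emph{pair} we mean stable isotropic subspaces $W_1\subset W_2$ of dimensions $1$ and $2$. We write $W_4=W_2^\perp$ and $W_5=W_1^\perp$. Nilpotence and \eqref{fv} give
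\begin{equation}\label{bound}
FW_2,\ VW_2\subset W_1\subset K,\qquad W_2\subset(f+v)^\perp.
\end{equation}

The points of $\AFlag_\psi$ extending a pair correspond to the stable lines $W_3/W_2$ in the symplectic plane $E=W_4/W_2$. By \eqref{adj}, $F$ vanishes on $E$ if and only if $V$ does. In that case every line is stable and we call the pair \emph{free}. Otherwise we call it \emph{rigid}. A rigid pair has exactly one extension: the kernel of $F$ is the only $F$-stable line in $E$, and it is $V$-stable because it is its own orthogonal complement.

We divide the pairs into four classes.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
&$W_2\subset M$&$W_2\not\subset M$\\
\hline
$W_2\subset L$&I&II\\
\hline
$W_2\not\subset L$&II$'$&III\\
\hline
\end{tabular}
\end{center}
Exchanging $(F,L,f)$ with $(V,M,v)$ exchanges II with II$'$. In the classes II and III we have $W_2\cap M=W_1$, and therefore
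\begin{equation}\label{plane}
W_4+M=W_5,\qquad\text{and $VW_4=VW_5$ is a plane in $L$.}
\end{equation}
Such a pair is free if and only if $W_2$ is this plane. In particular all pairs of class III are rigid.

\begin{lem}\label{a1}
Let $a=1$. Then $f+v$ is a stable Lagrangian, and the pairs are the $(K,W_2)$ with $K\subset W_2\subset f+v$. The choices $W_2=v$ and $W_2=f$ give free pairs of class \textup{II} and \textup{II}$'$, respectively. All other choices give class \textup{III}.
\end{lem}

\begin{proof}
The space $N=f+v$ has dimension $3$. The stable planes $f$ and $v$ are killed by $F^2$ and $V^2$. Hence $FN,VN\subset K$, and $N=N^\perp$ by \eqref{fv}. Together with \eqref{bound} this determines the pairs. Their classes follow from $N\cap L=v$ and $N\cap M=f$. Finally $V(v^\perp)\subset V(K^\perp)=v$, so $(K,v)$ is free, and symmetrically so is $(K,f)$.
\end{proof}

\begin{lem}\label{a2}
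Let $a=2$. The pairs are as follows.
\begin{itemize}
\item[\textup{I.}] $W_2=K$, and $W_1$ is any line in $K$. These pairs are free, with $FW_4=f$ and $VW_4=v$.
\item[\textup{II.}] $W_1=v\subset W_2\subset L$ with $W_2\ne K$. If $f=v$, all these pairs are rigid. If $f\ne v$, exactly one is free, given by $W_2=V(v^\perp)$. Class \textup{II}$'$ is symmetric.
\item[\textup{III.}] There are none if $f\ne v$. If $f=v$, then $W_1=f$, and $W_2$ is any plane between $f$ and $K^\perp$ which lies neither in $L$ nor in $M$.
\end{itemize}
\end{lem}

\begin{proof}
We claim that every pair has $W_2\subset K^\perp$. If $W_1\neq f$, this holds because $W_2$ is orthogonal to $W_1+f=K$. If $W_1=f$, then $FW_2\subset F(K^\perp)$, so $W_2\subset K^\perp+L=K^\perp$.

Now let $W_1\subset K$ be a line and let $W_2$ be a plane between $W_1$ and $K^\perp$. Then $W_2$ is isotropic. By \eqref{fv} we have $FW_2=f$ unless $W_2\subset L$, and $VW_2=v$ unless $W_2\subset M$. The condition $FW_2,VW_2\subset W_1$ therefore gives exactly the listed pairs.

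The assertion on class I follows from \eqref{fv}. By \eqref{plane}, a pair of class II is free if and only if $W_2=V(v^\perp)$. This plane lies between $V(K^\perp)=v$ and $L$. By \eqref{adj} it equals $K$ if and only if $F(K^\perp)\subset v$, that is, $f=v$.
\end{proof}

\subsection{The irreducible components}

\begin{cor}\label{others}
The irreducible components of $\AFlag_\psi$ are the following.
\begin{itemize}
\item[$\psi_1$:] The surface $\{W_2=K\}\simeq\PR^1\times\PR^1$ and the surface $\{W_1=f,\ K\subset W_3\}$, which is the blowing-up of $\PR(K^\perp/f)$ in the point $K/f$.
\item[$\psi_2$:] The surface $\{W_2=K\}\simeq\PR^1\times\PR^1$ and the four projective lines
\begin{gather*}
\{W_1=v,\ W_3=L\},\qquad\{W_1=v,\ W_2=V(v^\perp)\},\\
\{W_1=f,\ W_3=M\},\qquad\{W_1=f,\ W_2=F(f^\perp)\}.
\end{gather*}
\item[$\psi_3$:] The three projective lines
\[
\{W_1=K,\ W_3=f+v\},\quad\{W_1=K,\ W_2=v\},\quad\{W_1=K,\ W_2=f\}.
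\]
\end{itemize}
\end{cor}

\begin{proof}
Each free pair contributes all its extensions. The unique extension of a rigid pair is given by the stable Lagrangian $W_2+K$ if $a=2$, and by $f+v$ if $a=1$. Now apply the two lemmas.
\end{proof}

\section{KR strata and the fibers of $\pi$}\label{secKR}

\subsection{Relative positions}\label{relpos}
We say that a flag in $\AFlag_\psi$ has \emph{KR type} $x\in\Admn$ if its preimage under $\iota_A$ lies in $\calA_{I,x}$. Let $\omega$ be the finite part of $x$. By \cite[Section 3]{GY} there is a basis $\varepsilon_1,\dots,\varepsilon_6$ of $\D$ with $W_i=\langle\varepsilon_1,\dots,\varepsilon_i\rangle$ for all $i$ and
\[
VW_i=VW_{i-1}\oplus\fk\varepsilon_{\omega(i)}\qquad\text{whenever }VW_i\ne VW_{i-1}.
\]
For each of the three indices $i$ with $VW_i\neq VW_{i-1}$ we draw an \emph{arrow} $i\to\omega(i)$, with \emph{source} $i$ and \emph{target} $\omega(i)$. By \eqref{down} every arrow goes from a larger index to a smaller one. The sources are the indices at which $(W_i\cap M)_i$ does not jump, and the targets are the indices at which $(W_i\cap L)_i$ jumps.

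For a Lagrangian $N$ we have $(W_i\cap N)^\perp=W_{6-i}+N$, so $(W_i\cap N)_i$ jumps at exactly one of $i$ and $7-i$. Thus exactly one of $i$ and $7-i$ is a source, and exactly one is a target. In particular the arrows determine $\omega$, and hence $x$. It also follows that the image $\ol N$ of $N\cap W_4$ in $E$ is a line, and that the jump is at $3$ if and only if $\ol N=W_3/W_2$. Let $m$ be the source in $\{3,4\}$ and let $n$ be the target in $\{3,4\}$. Then
\begin{equation}\label{mn}
m=4\iff W_3/W_2=\ol M,\qquad n=3\iff W_3/W_2=\ol L.
\end{equation}

\subsection{The KR types in a fiber}
For a free pair of class I, both $FW_4$ and $VW_4$ are lines in $W_2$. We record by a subscript which of them equal $W_1$. For example, I$_V$ means $VW_4=W_1\ne FW_4$.

\begin{prop}\label{types}
The following tables give the arrows and the KR type of every stable flag in terms of its pair and of $(m,n)$. For any $A\in EO_\psi(\fk)$, a pair of a given kind exists in $\D$ if and only if $\psi$ is listed in the corresponding place on the right.
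\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c||c|c|}
\hline
&&\multicolumn{3}{c||}{KR type for $(m,n)=$}&\multicolumn{2}{c|}{exists with}\\
free pair&arrows&$(4,3)$&$(3,3),\ (4,4)$&$(3,4)$&$\ol L=\ol M$&$\ol L\ne\ol M$\\
\hline\hline
I$_{FV}$&$m{\to}1,\ 5{\to}2,\ 6{\to}n$&$\tau$&$s_0\tau,\ s_3\tau$&$s_{30}\tau$&$\psi_0$&$\psi_1$\\
I$_{V}$&$m{\to}1,\ 5{\to}n,\ 6{\to}2$&$s_2\tau$&$s_{20}\tau,\ s_{32}\tau$&$s_{320}\tau$&$\psi_0$&$\psi_2$\\
I$_{F}$&$m{\to}2,\ 5{\to}1,\ 6{\to}n$&$s_1\tau$&$s_{10}\tau,\ s_{31}\tau$&$s_{310}\tau$&$\psi_0$&$\psi_2$\\
I$_{\emptyset}$&$m{\to}2,\ 5{\to}n,\ 6{\to}1$&$s_{12}\tau$&$s_{120}\tau,\ s_{312}\tau$&$s_{3120}\tau$&$\psi_0$&$\psi_1,\psi_2$\\
II&$2{\to}1,\ m{\to}2,\ 6{\to}n$&$s_{01}\tau$&$s_{010}\tau,\ s_{301}\tau$&$s_{3010}\tau$&$\psi_2$&$\psi_3$\\
II$'$&$m{\to}1,\ 5{\to}n,\ 6{\to}5$&$s_{23}\tau$&$s_{230}\tau,\ s_{323}\tau$&$s_{3230}\tau$&$\psi_2$&$\psi_3$\\
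\hline
\end{tabular}

\medskip
\begin{tabular}{|l|c|c||c|}
\hline
rigid pair&arrows&KR type&exists for\\
\hline\hline
I, $W_1\subset VW_5$&$4{\to}3,\ 5{\to}1,\ 6{\to}2$&$s_{21}\tau$&$\psi_0$\\
I, $W_1\not\subset VW_5$&$4{\to}3,\ 5{\to}2,\ 6{\to}1$&$s_{121}\tau$&$\psi_0$\\
II&$2{\to}1,\ 4{\to}3,\ 6{\to}2$&$s_{201}\tau$&$\psi_1,\psi_2$\\
II$'$&$4{\to}3,\ 5{\to}1,\ 6{\to}5$&$s_{231}\tau$&$\psi_1,\psi_2$\\
III&$2{\to}1,\ 4{\to}3,\ 6{\to}5$&$s_{2301}\tau$&$\psi_0,\psi_1,\psi_3$\\
\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmB}]
Each element of $\Admn$ appears exactly once in the tables. For the elements of the second table, $\ES(x)$ is the last column. For a free pair, $W_3/W_2$ runs through all lines in $E$. By \eqref{mn} the values taken by $(m,n)$ are $(4,3)$ and $(3,4)$ if $\ol L=\ol M$, and they are $(3,3)$, $(4,4)$ and $(3,4)$ if $\ol L\ne\ol M$. So in each row of the first table, $\ES(x)$ is the entry under $\ol L=\ol M$ for $(4,3)$, the entry under $\ol L\ne\ol M$ for $(3,3)$ and $(4,4)$, and the union of both entries for $(3,4)$. This is the list of the theorem.
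\end{proof}

\section{Proof of the results of Section \ref{secKR}}

\subsection{The arrows}
Since $W_1\subset K$, the index $6$ is a source and $1$ is a target. The source in $\{2,5\}$ is $5$ exactly when $W_2\subset M$, and the target in $\{2,5\}$ is $2$ exactly when $W_2\subset L$. The pair is rigid if and only if $VW_4\not\subset W_2$. This means that $m\to n$ is an arrow, necessarily $4\to3$.

In class II the sources are $2,m,6$ and the targets are $1,2,n$, so $2\to1$ is forced. In class II$'$ the sources are $m,5,6$ and the targets are $1,n,5$, so $6\to5$ is forced. In both classes the other two arrows are determined by whether the pair is rigid. In class III both $2\to1$ and $6\to5$ are forced.

In class I the sources are $m,5,6$ and the targets are $1,2,n$. For a rigid pair, $5\to1$ is an arrow if and only if $W_1\subset VW_5$. For a free pair, $m\to1$ is an arrow if and only if $VW_4=W_1$. Moreover $6\to n$ is an arrow if and only if $VW_5\subset W_2$, which by \eqref{adj} means $FW_4=W_1$. This gives all the arrows in the tables.

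The names of the elements are read off from Section \ref{group}. In the first table it is enough to do this for the element $y$ in the column $(4,3)$. The other entries of its row are $ys_3$, $s_3y$ and $s_3ys_3$, because $\tau s_3=s_0\tau$.

\subsection{The lines $\ol L$ and $\ol M$}
In class I both $L$ and $M$ lie between $W_2$ and $W_4$, so $\ol L=\ol M$ if and only if $a=3$. In class II we have $W_2\subset L\subset W_4$, and $M\cap W_4$ is a plane containing $K$ by \eqref{plane}. Hence $\ol L=\ol M$ if and only if this plane lies in $L$, that is, $a=2$. Class II$'$ is symmetric.

\subsection{Existence}
The entries $\psi_1$, $\psi_2$ and $\psi_3$ of both tables now follow from Lemmas \ref{EO}, \ref{a1} and \ref{a2}.

Let $\psi=\psi_0$. As $L=M$, the classes II and II$'$ are empty. A flag in $T_P$ outside $Y\cup Z$ has $W_2\not\subset L$, so class III occurs. The pairs of class I are all the partial flags $W_1\subset W_2\subset L$, and by \eqref{curve} the free ones are those with $W_2\in C$. The curve $C$ has points which are rational over $\fk_{p^2}$, such as $(1:0:0)$, and points which are not. By \eqref{rat} the former give I$_{FV}$ and I$_\emptyset$, and the latter give I$_V$, I$_F$ and I$_\emptyset$.

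Finally, every line $W_1=\fk\,Vx$ in $L$, with $x\in\langle e_1,e_2,e_3\rangle$, belongs to a rigid pair of class I. Indeed the planes in $L$ through $W_1$ form a line in $\PR^2$, and $C$ contains no line. Since $\ker V\subset W_5$, the condition $W_1\subset VW_5$ means $x\in W_5$, that is, $\pair{x}{Vx}=0$. This is the equation of $C$, so it holds for some $x$ and fails for others. Hence both rigid kinds of class I occur. \qed

\end{document}
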